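# BHK mirror K3 surfaces are lattice mirrors: a proof without classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** For K3 surfaces defined by invertible polynomials $x_0^n+f(x_1,x_2,x_3)$, Berglund–Hübsch–Krawitz (BHK) duality agrees with Dolgachev's lattice mirror symmetry. The known proof runs through all the surfaces and is spread over four papers. We give one argument for all $n$, all $f$ and all admissible groups. It constructs the required isometry directly, by matching truncated Koszul complexes on one surface with Pham's vanishing cycles on the other.

## 1. Introduction

Let $W=x_0^n+f(x_1,x_2,x_3)$ be an invertible polynomial. Thus $W$ is a sum of four monomials, whose exponent vectors are the rows of an invertible matrix $A$, and its only critical point is the origin. Assume that the weights $q=A^{-1}(1,1,1,1)^t$ are positive and have sum $1$, as they do for the 95 weight systems of Reid and Yonemura.

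Let $G_W\subset(\mathbb Q/\mathbb Z)^4$ be the group of diagonal symmetries of $W$. Let $J_W$ be the subgroup generated by $q$, and $\mathrm{SL}_W$ the subgroup of determinant one. For $J_W\le G\le \mathrm{SL}_W$, the minimal resolution $X_{W,G}$ of the weighted hypersurface $\{W=0\}$ modulo $G$ is a K3 surface. It carries the non-symplectic automorphism $\sigma:x_0\mapsto e^{2\pi\sqrt{-1}/n}x_0$. The invariant lattice $S(\sigma)\subset H^2(X_{W,G},\mathbb Z)$ is a primitive hyperbolic sublattice of the Picard lattice.

The BHK dual of $(W,G)$ consists of the polynomial $W^T$ with matrix $A^t$ and the group
$$G^T=\{g\in G_{W^T}: gAh^t\in\mathbb Z\text{ for all }h\in G\}.$$
It satisfies the same hypotheses, and its dual is $(W,G)$; see [Kr, ABS] for these foundations. Write $X=X_{W,G}$ and $Y=X_{W^T,G^T}$, and let $\sigma^T$ be the corresponding automorphism of $Y$. Let $U$ be the hyperbolic plane.

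**Theorem.** *There are isometries*
$$S(\sigma^T)^\perp\cong U\oplus S(\sigma),\qquad S(\sigma)^\perp\cong U\oplus S(\sigma^T),$$
*where the complements are taken in $H^2(Y,\mathbb Z)$ and $H^2(X,\mathbb Z)$. That is, $(X,S(\sigma))$ and $(Y,S(\sigma^T))$ are mirror lattice-polarized K3 surfaces in the sense of* [Do].

### Previous proofs

The theorem is due to Artebani–Boissière–Sarti for $n=2$ [ABS], Comparin–Lyons–Priddis–Suggs for odd primes [CLPS], Comparin–Priddis for composite $n\ne4,8,12$ [CP], and Bott–Comparin–Priddis for $n=4,8,12$ [BCP]. These papers list all pairs $(W,G)$, determine the rank and discriminant form of each invariant lattice, and apply uniqueness theorems for lattices. The last paper alone has 154 table entries and uses Belcastro's Picard lattices, deformation arguments and Magma.

Chiodo–Kalashnikov [CK] removed the enumeration for odd prime $n$. Chiodo–Kalashnikov–Veniani [CKV] did so for $n=2$, apart from Nikulin's parity invariant. Both arguments use that, in prime order, the lattice invariants can be read from the fixed locus. I know of no earlier proof for composite $n$ without enumeration. The recent paper [BCDP] reviews the subject and shows that the natural extension to arbitrary invertible polynomials and diagonal automorphisms is false.

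### What is new

The new contribution is the proof, together with the explicit isometry it produces. It uses no list of weights, polynomials, groups or fixed loci, no discriminant forms, and no computer. Beyond textbook geometry it uses two classical results, both stated below: the McKay correspondence for cyclic du Val singularities, and Pham's intersection formula on a Fermat surface.

In §3 and §4 we give rational spanning sets of $U\oplus S(\sigma)$ and of $S(\sigma^T)^\perp$ with the same Gram matrix. The resulting isometry maps the first lattice into the second. The same holds for the dual pair, and comparing determinants forces both inclusions to be equalities. So we never have to prove that a sublattice is primitive, which is the main difficulty in [CP, BCP].

The use of a Fermat cover goes back to Shioda [Sh], and to Kelly [Ke] in this setting. Matching sheaves with vanishing cycles is a principle of homological mirror symmetry; see [CIR, Ue]. The truncation in Lemma 3 is modelled on Orlov's [Or]. No theorem from these five papers is needed.

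## 2. Characters and points

Throughout, $\{i,j,k\}=\{1,2,3\}$.

Let $\Gamma=G\cdot\mathbb C^*\subset(\mathbb C^*)^4$, where $\mathbb C^*$ acts by weighted scaling. Its character group $L$, written multiplicatively, is generated by the coordinate characters $t_0,\dots,t_3$. It grades the polynomial ring, and $W$ is homogeneous of character $c=t_0t_1t_2t_3$. The kernel of $c$ is $G$, so
$$D:=L/\langle c\rangle=\widehat G .$$
Define $\deg:L\to\mathbb Q$ by $\deg t_\ell=q_\ell$. It has finite kernel and discrete image, and $\deg c=1$. We use the same letters for elements of $L$ and their images in quotient groups. Put
$$\Theta=(1-t_0)(1-t_1)(1-t_2)(1-t_3).$$

Let $V=\{W=0\}\setminus\{0\}\subset\mathbb C^4$ and $\mathcal X=[V/\Gamma]$. The residue form trivializes the canonical bundle of this smooth orbifold. So each stabilizer $\Gamma_p$ is a cyclic subgroup of $\mathrm{SL}_2$, and only finitely many points have $\Gamma_p\neq1$. The surface $X$ is the minimal resolution of the coarse space. Each locus $x_j=x_k=0$ in $\mathcal X$ is a single $\sigma$-orbit, as one sees by normalizing $x_i=1$.

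The polynomial $f$ has an isolated singularity in $\mathbb C^3$, so it is irreducible. Hence $f_i=f|_{x_i=0}$ is nonzero, and it has at most two terms. Put
$$\Gamma_i=\ker t_j\cap\ker t_k\subset\Gamma,\qquad D_i=\widehat{\Gamma_i}=L/\langle t_j,t_k\rangle .$$
Since $f_i\ne0$, we have $c=1$ in $D_i$. So $D_i$ is a cyclic quotient of $D$, generated by $t_i=t_0^{-1}$. Call the index $i$ **special** if $D_i\ne1$.

Let $B$ be the finite nonempty set of points of $\mathcal X$ with $x_0=x_1x_2x_3=0$. They are fixed by $\sigma$.

**Lemma 1.** *To each $p\in B$ one can attach an index $i=i(p)$ and a homogeneous factor $\phi_p$ of $f_i$, of multiplicity one, such that $p$ is cut out by $x_0=x_i=\phi_p=0$. The character $s_p$ of $\phi_p$ satisfies*
$$s_p\in\langle t_j\rangle\cap\langle t_k\rangle\quad\text{in }D.$$
*If $i$ is special and $x_i(p)=0$, then $i(p)=i$.*

*Proof.* Suppose that $x_i(p)=0$ and $x_jx_k\ne0$ at $p$. Then $f_i$ has two terms, so its zeros in $(\mathbb C^*)^2$ are simple. The orbit $p$ has equation $\phi_p=x_j^a-\zeta x_k^b$, where $\zeta\in\mathbb C^*$, $a,b>0$, and $(a,-b)$ generates the relations between $t_j$ and $t_k$ in $L$. Thus $s_p=t_j^a=t_k^b$.

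Otherwise only one coordinate $x_k$ is nonzero at $p$. Since $f(p)=0$ and $df(p)\ne0$, the polynomial $f$ contains a monomial $x_jx_k^b$. Let $i(p)$ be the remaining index and put $\phi_p=x_j$. Then $s_p=t_j=t_k^{-b}$ in $D$. This relation also shows that $j$ is not special. ∎

For special $i$, let $p_1,\dots,p_m$ be the points with $x_0=x_i=0$, and write $\phi_r,s_r$ for $\phi_{p_r},s_{p_r}$. We suppress $i$ in this notation. By Lemma 1, $f_i$ is a constant times $\phi_1\cdots\phi_m$, and $x_0,x_i$ are local coordinates at each $p_r$. Order the points so that a factor $x_j$, if present, comes first, and a factor $x_k$ comes last.

Put $e_r=[\Gamma_{p_r}:\Gamma_i]$. This equals $1$ when $\phi_r$ is a binomial, in particular for $1<r<m$. The following three quantities will appear on both sides of the mirror.

- $Q_{rr'}$, for $0<r,r'<m$, is $-e_r-e_{r+1}$ if $r'=r$, is $1$ if $r'=r\pm1$, and is $0$ otherwise.
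- $\Delta_{rr'}$, for $1\le r\le m$ and $0<r'<m$, is $1$ if $r'=r-1$, is $-1$ if $r'=r$, and is $0$ otherwise.
- $C(u)$, for $u\in D_i$, is the coefficient of $u$ in $(1-t_i)(1-t_i^{-1})\in\mathbb Z[D_i]$.

## 3. The lattice $U\oplus S(\sigma)$

Let $K(\mathcal X)$ be the numerical Grothendieck group of coherent sheaves, with the form $\langle\xi,\eta\rangle=-\chi(\xi,\eta)$. Let $\mathcal O(\lambda)$ be the line bundle whose sections form the part $R_\lambda$ of $R=\mathbb C[x]/(W)$. The group $L$ acts isometrically on $K(\mathcal X)$ by $\lambda\xi=\xi\otimes\mathcal O(\lambda^{-1})$, commuting with $\sigma$. On a skyscraper $\mathcal O_p$ it acts through $\widehat{\Gamma_p}$.

**McKay correspondence** ([KV, BKR]; see [CT] for the global form). *There is a $\sigma$-equivariant isometry from $K(\mathcal X)$ onto the Mukai lattice $\mathbb Z\oplus\operatorname{Pic}X\oplus\mathbb Z\cong U\oplus\operatorname{Pic}X$. It respects rank and determinant on the open set common to $\mathcal X$ and $X$. It sends the classes $\lambda\mathcal O_p$ with $1\ne\lambda\in\widehat{\Gamma_p}$, up to sign, to the exceptional curves over $p$. For every $p$, the sum of $\lambda\mathcal O_p$ over all $\lambda\in\widehat{\Gamma_p}$ is the class $\mathrm{pt}$ of a general point.*

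Thus
$$M:=K(\mathcal X)^\sigma\cong U\oplus S(\sigma).$$
Let $F\subset K(\mathcal X)$ consist of the classes of rank zero and trivial determinant. It has a basis, permuted by $\sigma$, formed by $\mathrm{pt}$ and the $\lambda\mathcal O_p$ with $1\ne\lambda\in\widehat{\Gamma_p}$. The form on $F$ is negative semidefinite, with radical $\mathbb Z\,\mathrm{pt}$.

**Lemma 2.** *Every $\sigma$-invariant line bundle on $\mathcal X$ is of the form $\mathcal O(\lambda)$. The $\mathbb Z[L]$-module $M$ is generated by $\mathcal O$ and the $\mathcal O_p$ with $p\in B$.*

*Proof.* Twist the line bundle by a power of $c$ so that it has sections. Then $\sigma$ fixes a member of its linear system, which we view as a divisor on $V$. The quotient of $V$ by $\sigma$ is $\mathbb C^3\setminus\{0\}$, and the quotient map is ramified only along the irreducible divisor $x_0=0$. So our divisor has an equation $x_0^a\psi(x_1,x_2,x_3)$. The polynomial $\psi$ is homogeneous because its divisor is $\Gamma$-invariant. This proves the first claim.

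It follows that $M=\mathbb Z[L]\mathcal O+F^\sigma$. The group $F^\sigma$ is generated by $\mathrm{pt}$ and the $\sigma$-orbit sums of the other basis elements. The class $\mathrm{pt}$ lies in $\mathbb Z[L]\mathcal O_p$ for any $p\in B$. It remains to treat points $p\notin B$ with $\Gamma_p\ne1$.

At such a point some monomial of $W$ is nonzero, so $\Gamma_p\subset\ker c\subset \mathrm{SL}_4$. Hence two coordinates vanish at $p$. As $p\notin B$, they are some $x_j,x_k$, and $x_0\ne0$. The locus $x_j=x_k=0$ is then the reduced $\sigma$-orbit of $p$. So the orbit sum of $\lambda\mathcal O_p$ is $\lambda(1-t_j)(1-t_k)\mathcal O$. ∎

For $\xi\in K(\mathcal X)$ define the formal series
$$h(\xi)=\sum_{\lambda\in L}\chi(\lambda\mathcal O,\xi)\,\lambda .$$
The map $h$ is $\mathbb Z[L]$-linear. A subscript $+$ will denote the part of a series of degree $\ge0$.

**Lemma 3.** *The group $\mathbb Z[L]\mathcal O$ has generators $\kappa_\nu$, $\nu\in D$, such that the map*
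$$P(\xi)=-\sum_{\nu\in D}\langle\kappa_\nu,\xi\rangle\,\nu\in\mathbb Z[D]$$
*satisfies, for $p\in B$, $i=i(p)$ and $\lambda\in L$,*
$$P(\kappa_\nu)=\nu\Theta,\qquad P(\lambda\mathcal O_p)\in\lambda(1-t_0)(1-t_i)(1-s_p)+\Theta\,\mathbb Z[D].\tag{1}$$

*Proof.* Represent the elements of $D$ by the $\nu\in L$ with $0\le\deg\nu<1$. Write a bar for the involution $\lambda\mapsto\lambda^{-1}$, and put
$$\kappa_\nu=(\nu\bar\Theta)_+\,\mathcal O .$$
These classes are related unitriangularly to the $\nu\mathcal O$ with $0\le\deg\nu<1$.

The Koszul complex of $x_0,\dots,x_3$ shows that $\Theta$ annihilates $K(\mathcal X)$. All terms of $\Theta$ other than $1$ and $c$ have degree strictly between $0$ and $1$. By induction on the degree, upwards and downwards, the $\kappa_\nu$ therefore generate $\mathbb Z[L]\mathcal O$.

Since $\Theta h(\xi)=0$, the series $\Theta\cdot h(\xi)_+$ is supported in degrees $[0,1)$. Its coefficient at $\nu$ is $\chi(\kappa_\nu,\xi)$, by the definition of $\kappa_\nu$. Hence $P(\xi)$ is the image of $\Theta\cdot h(\xi)_+$ in $\mathbb Z[D]$.

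Let $H=(1-c)/\Theta$ be the Hilbert series of $R$. As $R$ is Cohen–Macaulay of dimension three, $H^1(\mathcal O(\lambda))=0$, and Serre duality gives $h(\mathcal O)=H+\bar H$. The series $\bar H$ lives in degrees $\le0$, and $\bar\Theta\bar H=1-c^{-1}$. So
$$h(\kappa_\nu)_+=(\nu\bar\Theta)_+H+(\nu\bar\Theta\bar H)_+=(\nu\bar\Theta)_+H+\nu .$$
Multiplying by $\Theta$ and setting $c=1$ gives $P(\kappa_\nu)=\nu\Theta$.

Finally, $\mathcal O_p$ is the sheaf of the module $\mathbb C[x]/(x_0,x_i,\phi_p)$. So $h(\lambda\mathcal O_p)_+$ differs in finitely many terms from the shifted Hilbert series $\lambda(1-t_0)(1-t_i)(1-s_p)/\Theta$. This gives the second formula. ∎

For special $i$, let $\eta_r$ be the sum of the $e_r$ twists of $\mathcal O_{p_r}$ on which $\Gamma_i$ acts trivially. Put
$$\beta_r=\eta_r-\eta_{r+1}\in M\qquad(0<r<m).$$
The group $L$ acts on these classes through $D_i$. The series $h(\eta_r)$ is the sum of all characters trivial on $\Gamma_i$, independently of $r$. So $h(\beta_r)=0$, and all $u\beta_r$ are orthogonal to all $\kappa_\nu$.

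By the Koszul resolution in the local coordinates $x_0,x_i$, the number $\chi(\mathcal O_{p_r},\lambda\mathcal O_{p_r})$ is the coefficient of $\lambda$ in $(1-t_i)(1-t_i^{-1})\in\mathbb Z[\widehat{\Gamma_{p_r}}]$. Therefore $\langle\mathcal O_{p_r},u\eta_r\rangle=-C(u)$ and $\langle\eta_r,u\eta_r\rangle=-e_rC(u)$. Sheaves with disjoint supports are orthogonal, so
$$\langle\beta_r,u\beta_{r'}\rangle=Q_{rr'}C(u),\qquad\langle\mathcal O_{p_r},u\beta_{r'}\rangle=\Delta_{rr'}C(u).\tag{2}$$
For the same reason, the $u\beta_r$ belonging to $i$ are orthogonal to those belonging to other indices, and to $\mathcal O_p$ when $i(p)\ne i$.

**Lemma 4.** *The $\kappa_\nu$ and the $u\beta_r$, taken over all special indices, span $M_{\mathbb Q}$.*

*Proof.* The form on $M$ is nondegenerate, so it suffices to show that a class $\xi\in M_{\mathbb Q}$ orthogonal to all of them is zero. Such a class has $h(\xi)=0$.

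By Lemma 2, and since $L$ has rank one, $M_{\mathbb Q}$ is spanned modulo $F^\sigma_{\mathbb Q}$ by $\mathcal O$ and $(1-t_0)\mathcal O$. The coefficient of $c^N$ in $h$ grows quadratically in $N$ for the first class and linearly for the second, while it is bounded for classes in $F$. Hence $\xi\in F^\sigma_{\mathbb Q}$.

For $g\in\Gamma_p$ put $[p,g]=\sum_{\lambda\in\widehat{\Gamma_p}}\lambda(g)\,\lambda\mathcal O_p$. Then $[p,1]=\mathrm{pt}$, and this class together with the $[p,g]$ for $g\ne1$ is a basis of $F_{\mathbb C}$. The series $h([p,g])=\sum_{\lambda\in L}\lambda(g)\lambda$ depends only on $g$, and distinct $g$ give linearly independent series. So
$$\xi=\sum_{g\ne1}\sum_p z_{p,g}[p,g],\qquad\text{with }\sum_pz_{p,g}=0\text{ for each }g.$$

The coefficients are constant on $\sigma$-orbits. Thus $g$ contributes only if it fixes points in two different $\sigma$-orbits. Such a $g$ has exactly two entries equal to $1$: with fewer it fixes at most one point, and with three it would fix a curve. Moreover $t_0(g)\ne1$, since each locus $x_j=x_k=0$ is a single orbit. So $g\in\Gamma_i$ for a special $i$, and its fixed points are $p_1,\dots,p_m$.

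Since $[p_r,g]=\sum_{u\in D_i}u(g)\,u\eta_r$, the class $\xi$ is a combination of the $u\beta_r$. Hence $\langle\xi,\xi\rangle=0$, so $\xi$ is a multiple of $\mathrm{pt}$. As $h(\xi)=0$, it is zero. ∎

## 4. The lattice $T=S(\sigma^T)^\perp$

### A model of $Y$

Let $z_0,\dots,z_3$ be the variables of $W^T$ and $y_0,\dots,y_3$ its monomials. Let $Y^\circ\subset Y$ be the open set where no $z_\ell$ vanishes. The monomials map $Y^\circ$ onto the complement of the four lines $y_\ell=0$ in the plane $\{\sum y_\ell=0\}\subset\mathbb P^3$. This map is an unramified Galois cover with group $G_{W^T}/G^T$.

A loop around $y_\ell=0$ acts by row $\ell$ of $A^{-1}$. Under the pairing $gAh^t$, this row is the character $t_\ell$ of $G$. So the Galois group is $D$, the four monodromies are $t_0,\dots,t_3$, and $\sigma^T=t_0$.

Let $d=|D|$. The Fermat surface $\Phi:v_0^d=v_1^d+v_2^d+v_3^d$ covers the same plane by $y=(-v_0^d:v_1^d:v_2^d:v_3^d)$, with group $\mu_d^4/\mu_d$. Map this group onto $D$ by sending its standard generators $g_\ell$ to $t_\ell$. The quotient $\bar Y$ of $\Phi$ by the kernel is a $D$-equivariant compactification of $Y^\circ$.

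The surface $\bar Y$ is smooth except over the six nodes of the four lines, where it is locally toric. The points over the node $y_j=y_k=0$ are permuted simply transitively by $D_i$. Near each of them, $\bar Y$ is the toric surface of the positive quadrant in the lattice
$$N_i=\{(a,b)\in\mathbb Z^2:t_j^at_k^b=1\text{ in }D\}.$$
On $N_i$ the *height* $aq_j+bq_k$ is an integer, since $t_j^at_k^b$ is a power of $c$ in $L$.

**Lemma 5.** *For special $i$, these points have a toric resolution by a chain $E_1,\dots,E_{m-1}$ with intersection matrix $Q$. The ray generator $w_r=(a_r,b_r)$ of $E_r$ has height $1$, and $t_j^{a_r}=s_1\cdots s_r$.*

*Proof.* For $0<r<m$, let $w_r$ be the exponent vector of the monomial
$$(\phi_1\cdots\phi_r)|_{x_k=0}\cdot(\phi_{r+1}\cdots\phi_m)|_{x_j=0}.$$
This monomial has character $c$, so $w_r\in N_i$ has height $1$. Clearly $t_j^{a_r}=s_1\cdots s_r$. Let $w_0=(0,*)$ and $w_m=(*,0)$ be the primitive vectors of $N_i$ on the two axes.

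If $\phi_1$ is a binomial, the same recipe gives $w_0$, which then has height $1=e_1$. If $\phi_1=x_j$, then $c\in t_j\langle t_k\rangle$ in $L$. The height of $w_0$ is the order of $c$ in $L/\langle t_k\rangle$, which is $[\langle t_j,t_k\rangle:\langle t_k\rangle]=e_1$. Likewise $w_m$ has height $e_m$.

Each pair $w_{r-1},w_r$ is a basis of $N_i$. Indeed, if $\phi_r$ is a binomial, both vectors have height $1$, and their difference generates the vectors of height $0$ by the proof of Lemma 1. If $\phi_1=x_j$, then $w_1=(1,*)$ completes $w_0$ to a basis. The case $\phi_m=x_k$ is symmetric.

So the $w_r$ define a resolution. Taking heights in $w_{r-1}+w_{r+1}=-(E_r^2)\,w_r$ gives $E_r^2=-e_r-e_{r+1}$. ∎

Let $\tilde Y\to\bar Y$ be the equivariant resolution that uses these chains at these points and is minimal elsewhere. Let $\tau\subset\bar Y$ be the image of the real triangle
$$\tau_\Phi=\{v_0=1,\ v_1,v_2,v_3\ge0\}\subset\Phi,$$
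and let $o_i$ be its vertex over $y_j=y_k=0$. From now on $E_r$ denotes the curve over $o_i$, so the curves of Lemma 5 are the $uE_r$ with $u\in D_i$.

Every curve in $\tilde Y\setminus Y^\circ$ other than the $uE_r$ is $t_0$-invariant. For the curves over the four lines, this holds because they are images of irreducible Fermat curves. At the remaining nodes, $t_0$ lies in the local monodromy group, which acts through the local torus.

We have $z_0z_1z_2z_3=\prod y_\ell^{q_\ell}$. So near $y_j=y_k=0$, the residue 2-form $\omega$ of $Y$ is a unit times
$$y_j^{q_j}y_k^{q_k}\,d\log y_j\wedge d\log y_k .$$
Its order along $uE_r$ is the height of $w_r$ minus one, which is $0$.

Since $Y$ is a K3 surface, the birational map $\tilde Y\to Y$ is a sequence of blow-downs, and it contracts exactly the curves on which $\omega$ vanishes. We have just seen that these are all $t_0$-invariant. So blowing up does not change the orthogonal complement of the invariant lattice, and Poincaré duality gives
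$$T=H_2(\tilde Y,\mathbb Z)\cap(1-t_0)H_2(\tilde Y,\mathbb Q).\tag{3}$$

### Cycles

**Pham's formula** ([Ph]; see [Lo, Proposition 2.1 and Corollary 2.2]). *The translates of the cycle $\delta_\Phi=(1-g_1)(1-g_2)(1-g_3)\tau_\Phi$ span the orthogonal complement of the hyperplane class in $H_2(\Phi,\mathbb Q)$, and*
$$\sum_g(g\delta_\Phi\cdot\delta_\Phi)\,g=-\prod_{\ell=0}^3(1-g_\ell).$$

Identify $H_2(\bar Y,\mathbb Q)$ with the orthogonal complement of the exceptional curves in $H_2(\tilde Y,\mathbb Q)$. It is spanned by the translates of
$$\delta=(1-t_1)(1-t_2)(1-t_3)\tau$$
and one invariant class orthogonal to them. For $\gamma\in H_2(\tilde Y,\mathbb Q)$ put
$$P'(\gamma)=-\sum_{\nu\in D}(\nu\delta\cdot\gamma)\,\nu .$$
Intersection numbers on the quotient $\bar Y$ are obtained by summing those on $\Phi$ over the covering group. So Pham's formula gives
$$P'(x\delta)=x\Theta\qquad(x\in\mathbb Q[D]).\tag{4}$$

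As $1-t_0$ divides $\Theta$, the sum of the $\langle t_0\rangle$-translates of $\delta$ is orthogonal to everything, hence zero. Thus $\delta\in T_{\mathbb Q}$. Recall that $t_0=t_i^{-1}$ in $D_i$. By (3), the space $T_{\mathbb Q}$ is spanned by the $\nu\delta$ and the translates of the classes
$$\beta'_r=-\varepsilon_i(1-t_i)E_r\qquad(i\text{ special},\ 0<r<m),$$
where the signs $\varepsilon_i=\pm1$ are fixed in the next proof. The $u\beta'_r$ are orthogonal to the $\nu\delta$, and those belonging to different indices are mutually orthogonal. For a fixed index, Lemma 5 gives
$$\beta'_r\cdot u\beta'_{r'}=Q_{rr'}C(u).\tag{5}$$

**Lemma 6.** *The class $\delta$ lies in $T$. For $p\in B$ and $i=i(p)$, there is $\gamma_p\in T$ with*
$$P'(\gamma_p)=(1-t_0)(1-t_i)(1-s_p).$$
*It is orthogonal to the $u\beta'_{r'}$ belonging to indices other than $i$. If $i$ is special and $p=p_r$, then $\gamma_p\cdot u\beta'_{r'}=\Delta_{rr'}C(u)$.*

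*Proof.* We lift cycles from $\bar Y$ to $\tilde Y$ by cutting them along the links of the vertices and capping off the resulting loops.

*The local picture.* Near $o_i$, take roots of $y_j$ and $y_k$ whose orders are the orders of $t_j$ and $t_k$ in $D$. This gives a chart $\mathbb C^2$ with an action of $\langle t_j\rangle\times\langle t_k\rangle$. Locally $\bar Y$ is its quotient by the subgroup of pairs $(s,s^{-1})$, which acts freely off the origin. So the link $\Lambda$ of $o_i$ has universal cover $S^3$, and
$$H_1(\Lambda,\mathbb Z)=\langle t_j\rangle\cap\langle t_k\rangle .$$
The group $\langle t_j,t_k\rangle$ acts trivially on it. The triangle $\tau$ meets $\Lambda$ in an arc. Lift this to an arc $\alpha$ in $S^3$. One end of $\alpha$ is fixed by $(t_j,1)$ and the other by $(1,t_k)$. This gives three facts.

(a) The trace of $(1-t_j)(1-t_k)\tau$ on $\Lambda$ lifts to a closed loop, so it is null-homologous.

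(b) For $s\in\langle t_j\rangle\cap\langle t_k\rangle$, the trace of $(1-s)\tau$ lifts to the path $\alpha-(s,1)\alpha$, whose ends differ by $(s,s^{-1})$. So its class is $s^{\varepsilon_i}$, where the sign $\varepsilon_i$ depends only on the orientation of $\alpha$.

(c) For special $i$, a meridian of $E_r$ lifts to a path whose ends differ by $(t_j^{a_r},t_k^{b_r})$. So its class is $s_1\cdots s_r$.

*The cycle $\delta$.* By (a), we can cap off $\delta$ inside the link at every vertex. The resulting integral cycle misses the exceptional curves, so it represents $\delta$. Hence $\delta\in T$.

*The cycles $\gamma_p$.* Consider $\bar\gamma=(1-t_i)(1-s_p)\tau$. By Lemma 1, the element $1-s_p$ is divisible in $\mathbb Z[D]$ by $1-t_j$ and by $1-t_k$. In the semisimple ring $\mathbb Q[D]$ it is therefore divisible by their product. So $\bar\gamma$ is a cycle in $\mathbb Q[D]\delta$, and (4) gives
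$$P'(\bar\gamma)=(1-t_0)(1-t_i)(1-s_p).$$

By (a), we can cap off $\bar\gamma$ inside the links at all translates of $o_j$ and $o_k$. If $i$ is not special, then $t_io_i=o_i$ and the two loops at $o_i$ cancel in homology. We cap off inside that link too, and obtain $\gamma_p=\bar\gamma\in T$.

Now let $i$ be special and $p=p_r$. By (b) and (c), the loop at $o_i$ is homologous to $\varepsilon_i$ times the meridian of $E_r$, minus $\varepsilon_i$ times the meridian of $E_{r-1}$. Terms with $E_0$ or $E_m$ are omitted, which is consistent because $s_1\cdots s_m=c=1$ in $D$. Cap off the loop using small discs transverse to these curves. At $t_io_i$, use minus the $t_i$-translate of this cap.

This gives an integral class $\gamma_p$ whose projection to $H_2(\bar Y,\mathbb Q)$ is $\bar\gamma$. The number $\gamma_p\cdot uE_{r'}$ is $-\varepsilon_i\Delta_{rr'}$ times the coefficient of $u$ in $1-t_i\in\mathbb Z[D_i]$, and $\gamma_p$ misses all other exceptional curves. This yields the stated intersection numbers. It also shows that $\gamma_p-\bar\gamma$ is a rational combination of the $(1-t_i)E_{r'}$. So $\gamma_p\in T$ by (3). ∎

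## 5. Proof of the theorem

The family $(\kappa_\nu,u\beta_r)$ spans $M_{\mathbb Q}$, and the family $(\nu\delta,u\beta'_r)$ spans $T_{\mathbb Q}$. By (1), (2), (4), (5) and the orthogonality statements accompanying them, the two families have the same Gram matrix. Both spaces are nondegenerate, so there is an isometry
$$\Psi:M_{\mathbb Q}\xrightarrow{\ \sim\ }T_{\mathbb Q},\qquad\kappa_\nu\mapsto\nu\delta,\qquad u\beta_r\mapsto u\beta'_r .$$

We claim that $\Psi(M)\subset T$. By Lemmas 2 and 3, it suffices to check the classes $\kappa_\nu$ and $\lambda\mathcal O_p$ with $p\in B$. The former map to $\nu\delta\in T$. For the latter, use (1) to write
$$P(\lambda\mathcal O_p)=\lambda(1-t_0)(1-t_i)(1-s_p)+x\Theta,\qquad x\in\mathbb Z[D].$$
By (2), (4) and Lemma 6, the classes $\Psi(\lambda\mathcal O_p)$ and $\lambda\gamma_p+x\delta$ have the same products with every $\nu\delta$ and every $u\beta'_r$. Hence
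$$\Psi(\lambda\mathcal O_p)=\lambda\gamma_p+x\delta\in T .$$

So $U\oplus S(\sigma)\cong M$ embeds in $T$ with some finite index $\iota$. Since $S(\sigma^T)$ is primitive in a unimodular lattice, $|\det T|=|\det S(\sigma^T)|$. Therefore
$$|\det S(\sigma)|=\iota^2\,|\det S(\sigma^T)|.$$
The same argument applied to $(W^T,G^T)$ embeds $U\oplus S(\sigma^T)$ in $S(\sigma)^\perp$ with some finite index $\iota'$, and gives
$$|\det S(\sigma^T)|=\iota'^2\,|\det S(\sigma)|.$$
Hence $\iota=\iota'=1$, and both embeddings are isomorphisms. ∎

**Remark.** Let $m_i$ be the number $m$ attached to a special index $i$. Taking the rank of the common Gram matrix gives
$$2+\operatorname{rk}S(\sigma)=\#\{g\in G:g\text{ has no eigenvalue }1\}+\sum_{i\text{ special}}(|D_i|-1)(m_i-1).$$
For example, take $W=x_0^4+x_1^2x_2+x_2^4x_3+x_3^7$, with weights $(7,11,6,4)/28$, and $G=J_W$. The first term is $18$. Only $i=1$ is special, with $|D_1|=2$ and $m_1=3$. So $S(\sigma)$ has rank $18$, in agreement with entry 82 of the table for $n=4$ in [BCP].
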